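# The sharp Cheeger–Buser inequality for nonnegative matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehta and Schulman showed that the least ratio $\Gamma(n)$ of edge expansion to spectral gap among $n\times n$ doubly stochastic matrices lies between $1/(35n)$ and $1/\sqrt n$. We prove that $\ln 2<n\Gamma(n)<\sqrt2$ for all $n\ge2$. For general nonnegative matrices we determine the least ratio exactly: it is $1-2^{-1/(n-1)}$. We also show that a ratio of order $1/n$ occurs for unweighted digraphs with all in-degrees and out-degrees equal to two.

## 1. Introduction

Let $R$ be an irreducible nonnegative $n\times n$ matrix, $n\ge2$, with Perron eigenvalue $1$. Let $u,v$ be its positive left and right eigenvectors, normalized by $\langle u,v\rangle=1$. The matrix $P_{ij}=R_{ij}v_j/v_i$ is stochastic and similar to $R$. Its stationary distribution is the row vector $\pi_i=u_iv_i$. Following [MS], define

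$$Q(S)=\sum_{i\in S,\,j\notin S}u_iR_{ij}v_j=\sum_{i\in S,\,j\notin S}\pi_iP_{ij},\qquad \phi=\min_{0<\pi(S)\le1/2}\frac{Q(S)}{\pi(S)}.$$

Stationarity gives $Q(S)=Q(S^c)$. Let $\lambda_2,\dots,\lambda_n$ be the *nontrivial* eigenvalues, meaning those other than $1$. Put

$$\Delta=\min_{i\ge2}(1-\operatorname{Re}\lambda_i),\qquad \delta=\min_{i\ge2}|1-\lambda_i|\ \ge\ \Delta .$$

Let $\Gamma(n)$ be the infimum of $\phi/\Delta$ over irreducible doubly stochastic $n\times n$ matrices.

### Previous results

For symmetric matrices, $\Delta/2\le\phi\le\sqrt{2\Delta}$. The upper bound holds without symmetry (Fiedler; see [MS]), but the lower bound does not. The main theorem of Mehta and Schulman [MS] is

$$\frac1{35n}\le\Gamma(n)\le\frac1{\sqrt n}.$$

For general $R$ they proved $\phi\ge\Delta/\big(30(n+\ln(1/\min_i\pi_i))\big)$.

Mehta [M] improved the latter to $\phi\ge\Delta/(15n)$ and asked whether the order $1/n$ is attained. He proposed the "Chet matrices", which would give $\Gamma(n)\le2/n$ if they were nonnegative. He tested their nonnegativity numerically up to $n=500$ and left it as a main open problem.

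The stronger bound $\phi\ge\delta/(2(n-1))$ can be extracted from Seneta's estimate [Se] for the ergodicity coefficient of the group inverse of $I-P$. For unweighted regular digraphs of bounded degree, the smallest ratio known to me is $\Theta(1/\log n)$, attained by de Bruijn digraphs (see [MS]).

### New results

**Theorem 1 (the exact constant).** Let $S$ be a nonempty proper set of states, and let $s=\max(\pi(S),\pi(S^c))$. Then

$$Q(S)\ \ge\ \delta\,s\big(1-s^{1/(n-1)}\big).\tag{1}$$

Consequently

$$\phi\ \ge\ \big(1-2^{-1/(n-1)}\big)\,\delta\ \ge\ \big(1-2^{-1/(n-1)}\big)\,\Delta.\tag{2}$$

For every $n\ge2$, $s\in[1/2,1)$ and $\Delta\in(0,1]$, some stochastic matrix with $\delta=\Delta$ attains equality in (1). For $s=1/2$ it attains equality throughout (2).

**Theorem 2 (doubly stochastic matrices).** For every $n\ge2$,

$$\frac{\ln2}{n}<\Gamma(n)<\frac{\sqrt2}{n}.$$

The upper bound comes from explicit matrices whose nontrivial eigenvalues are all $0$.

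This closes the polynomial gap in [MS], answers Mehta's question, and improves on his conjectured bound $2/n$. The asymptotic constant for $\Gamma(n)$ within $[\ln 2,\sqrt2]$ is not determined here.

**Theorem 3 (degree two).** There are absolute constants $\varepsilon,C>0$ with the following property. For infinitely many $n$ there is an $n$-vertex digraph, without loops or parallel arcs and with all in-degrees and out-degrees equal to $2$, whose random walk matrix is irreducible and satisfies

$$\max_{i\ge2}|\lambda_i|\le1-\varepsilon\qquad\text{and}\qquad\phi\le C/n .$$

The proof of Theorem 1 also gives a bound that does not involve the dimension.

**Corollary 4.** If $P^k=\mathbf 1\pi$, then $Q(S)\ge s(1-s^{1/k})$. In particular, every bisection of the binary de Bruijn digraph on $2^k$ vertices cuts at least

$$2^{k+1}(1-2^{-1/k})=(2\ln2-o(1))\,2^k/k$$

arcs, counting both directions.

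Feldmann, Monien, Mysliwietz and Tschöke [FMMT] constructed bisections with $(2\ln 2+o(1))2^k/k$ edges for infinitely many $k$. Corollary 4 shows that these are asymptotically optimal.

The next three sections use separate auxiliary notation. Inequalities between vectors or matrices are entrywise.

## 2. The exact lower bound

We first show that a distribution $\nu$ with $\nu P\ge(1-q)\nu$, for small $q$, is bounded by an explicit multiple of $\pi$. We then apply this to the chain killed when it crosses the cut.

### 2.1 Monotonicity of the adjugate

Let $V$ be the state set. For $U\subseteq V$, let $P_U$ be the principal submatrix and put $\chi_U(x)=\det(xI-P_U)$. Set $\chi_\emptyset=1$ and $\chi=\chi_V$. The weight $w$ of a path or cycle is the product of the entries of $P$ along it.

Expanding a determinant according to the cycle through a vertex $k\notin U$ gives

$$\chi_{U\cup\{k\}}(x)=x\chi_U(x)-\sum_{C}w(C)\,\chi_{U\setminus C}(x).\tag{3}$$

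Here $C$ runs over the simple directed cycles through $k$ in $U\cup\{k\}$, including the loop at $k$. Since $\operatorname{adj}(xI-P)_{ij}=-\partial\chi/\partial P_{ji}$, we also have

$$\operatorname{adj}(xI-P)_{ij}=\sum_{\gamma}w(\gamma)\,\chi_{V\setminus\gamma}(x).\tag{4}$$

Here $\gamma$ runs over the simple paths from $i$ to $j$. For $i=j$ there is only the trivial path, of weight $1$.

The next lemma is in the spirit of the work of Fang and Ma [FM] on characteristic polynomials of nonnegative matrices. We prove it directly.

**Lemma 5.** If $\chi'>0$ on $(x_0,\infty)$, then every entry of $\operatorname{adj}(xI-P)$ is nondecreasing on $[x_0,\infty)$.

*Proof.* For nonempty $U$, the polynomial $\chi_U'$ has a positive leading coefficient. By (4), it suffices to show that none of these polynomials vanishes on $(x_0,\infty)$.

Suppose otherwise, and let $\xi>x_0$ be the largest real zero of any of them. Then $\chi_W'\ge0$ on $[\xi,\infty)$ for every $W\subseteq V$. Choose a nonempty $U$, maximal under inclusion, with $\chi_U'(\xi)=0$. By hypothesis $U\ne V$.

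The spectral radius $\rho$ of $P_U$ is a zero of $\chi_U$ by Perron–Frobenius. By Gauss–Lucas, $\xi\le\rho$. Since $\chi_U$ is nondecreasing on $[\xi,\infty)$, we get $\chi_U(\xi)\le0$. Take $k\notin U$ and differentiate (3):

$$\chi'_{U\cup\{k\}}(\xi)=\chi_U(\xi)+\xi\chi_U'(\xi)-\sum_Cw(C)\chi'_{U\setminus C}(\xi)\le0 .$$

The left side is also nonnegative, so it is zero. This contradicts the maximality of $U$. ∎

**Lemma 6.** Let $0\le q\le\delta/n$, and let $\nu$ be a probability row vector with $\nu P\ge(1-q)\nu$. Then $(1-q/\delta)^{n-1}\nu\le\pi$.

*Proof.* If $q=0$, comparing total masses gives $\nu P=\nu$, so $\nu=\pi$. Assume $q>0$.

We first check that $\chi'$ has no zero on $(1-\delta/n,\infty)$. It has none on $(1,\infty)$ by Gauss–Lucas. Also $\chi'(1)\neq0$, because $1$ is a simple eigenvalue. For $0<t<\delta/n$,

$$\frac{\chi'(1-t)}{\chi(1-t)}=-\frac1t+\sum_{i\ge2}\frac1{1-\lambda_i-t}\le-\frac1t+\frac{n-1}{\delta-t}<0 .$$

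Thus $\chi'>0$ on this interval, and Lemma 5 gives

$$\operatorname{adj}((1-q)I-P)\le\operatorname{adj}(I-P)=\chi'(1)\,\mathbf 1\pi.\tag{5}$$

The last equality holds because $\operatorname{adj}(I-P)$ is annihilated on both sides by $I-P$ and has trace $\chi'(1)$.

Write

$$\chi(1-t)=-t\chi'(1)H(t),\qquad H(t)=\prod_{i\ge2}\Big(1-\frac t{1-\lambda_i}\Big).$$

The polynomial $H$ is real, $H(0)=1$, and $|H(t)|\ge(1-t/\delta)^{n-1}>0$ on $[0,\delta)$. Hence $H(q)\ge(1-q/\delta)^{n-1}$.

The row vector $\mu=\nu(P-(1-q)I)$ is nonnegative and has total mass $q$. Multiplying (5) on the left by $\mu$ gives

$$-\chi(1-q)\,\nu\le q\chi'(1)\,\pi .$$

This says that $H(q)\nu\le\pi$. ∎

### 2.2 From domination to expansion

The following argument was suggested by the Lovász local lemma and Shearer's bound [Sh], with crossings of the cut as the bad events. Neither result is used in the proof.

**Lemma 7.** Let $m\ge1$ be an integer and let $\beta>0$. Suppose that for all $q\in[0,\beta/(m+1)]$ and all probability row vectors $\nu$,

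$$\nu P\ge(1-q)\nu\quad\Longrightarrow\quad(1-q/\beta)^m\,\nu\le\pi.\tag{6}$$

Then $Q(S)\ge\beta s(1-s^{1/m})$ for all $S$ and $s$ as in Theorem 1.

*Proof.* Put $q=\beta(1-s^{1/m})$, so that $(1-q/\beta)^m=s$. Since $s\ge\frac12\ge(\frac m{m+1})^m$, we have $0<q\le\beta/(m+1)$.

Let $E$ agree with $P$ on $S\times S^c$ and vanish elsewhere. For $t\in[0,1]$, let $\rho(t)$ be the spectral radius of the substochastic matrix $P-tE$. The function $\rho$ is continuous, and $\rho(0)=1$.

We claim that $\rho(1)\le1-q$. Suppose instead that $\rho(1)=1-q'$ with $0\le q'<q$. The matrix $P-E$ is block triangular, so $1-q'$ is the spectral radius of $P_U$ for some $U\in\{S,S^c\}$. Extend a nonnegative left Perron vector of $P_U$ by zero, and normalize it to a probability vector $\nu$. Then $\nu P\ge(1-q')\nu$. Summing the conclusion of (6) over $U$ gives

$$s<(1-q'/\beta)^m\le\pi(U)\le s,$$

a contradiction.

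Hence $\rho(t)=1-q$ for some $t\in[0,1]$. Choose a probability vector $\nu$ with $\nu(P-tE)=(1-q)\nu$. Then $\nu P\ge(1-q)\nu$, so (6) gives $s\nu\le\pi$. Summing the coordinates of the eigenvector equation, we obtain

$$q=t\,\nu E\mathbf 1\le\frac{\pi E\mathbf 1}{s}=\frac{Q(S)}s.\qquad∎$$

### 2.3 Proofs of Theorem 1 and Corollary 4

Lemmas 6 and 7, with $m=n-1$ and $\beta=\delta$, give (1). If $\pi(S)\le1/2$ and $p=s^{1/m}$, then (1) reads

$$\frac{Q(S)}{\pi(S)}\ge\delta\,\frac{p^m(1-p)}{1-p^m}=\frac{\delta}{p^{-1}+p^{-2}+\dots+p^{-m}}.$$

The right side increases with $p$, and it equals $\delta(1-2^{-1/m})$ at $s=1/2$. This proves (2).

For equality, take the classical winning streak chain [LP] on $\{0,\dots,m\}$. From $i$ it moves to $\min(i+1,m)$ with probability $p=s^{1/m}$, and otherwise to $0$. After $m$ steps the state depends only on the $m$ coin tosses. So $P^m=\mathbf 1\pi$, all nontrivial eigenvalues vanish, and $\delta=\Delta=1$.

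Moreover $\pi_m=p^m=s$ and $Q(\{m\})=s(1-p)$. This is equality in (1), and also in (2) when $s=1/2$. For $0<t\le1$, replacing $P$ by $(1-t)I+tP$ multiplies $Q$, $\delta$ and $\Delta$ by $t$. Theorem 1 follows. ∎

For Corollary 4, let $0\le q\le 1$ and $\nu P\ge(1-q)\nu$. Iterating gives $\pi=\nu P^k\ge(1-q)^k\nu$. So Lemma 7 applies with $m=k$ and $\beta=1$.

The de Bruijn walk on $\{0,1\}^k$ deletes the first bit and appends a uniformly random bit. It satisfies $P^k=\mathbf 1\pi$, and each arc carries stationary flow $2^{-k-1}$. A bisection therefore cuts $2^{k+2}Q(S)\ge2^{k+1}(1-2^{-1/k})$ arcs. ∎

## 3. Doubly stochastic matrices: proof of Theorem 2

For the lower bound, apply (2) and the inequality $1-e^{-t}\ge t/(1+t)$ for $t\ge0$:

$$\Gamma(n)\ge1-2^{-1/(n-1)}\ge\frac{\ln2}{n-1+\ln2}>\frac{\ln 2}n .$$

For the upper bound we follow [MS] in using a nilpotent shift on an orthonormal system. Their matrix has one exceptional state. We replace it by a block of $M$ states, so their construction is the case $M=1$.

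Let $1\le M\le n/2$ and $m=n-M$. Let $T=\{1,\dots,m\}$ and $S=\{m+1,\dots,n\}$. Put

$$\theta=\sqrt{M/n},\qquad a=\frac1{n(1+\theta)},\qquad b=\frac1{n\theta}.$$

Then $a<b$, and

$$ma=1-\theta,\qquad Mb=\theta,\qquad Mb^2=2a-ma^2=\frac1n.\tag{7}$$

For $i\in T$, define $y_i=e_i-a\mathbf 1_T-b\mathbf 1_S$. By (7),

$$\langle y_i,\mathbf 1\rangle=1-ma-Mb=0,\qquad \langle y_i,y_j\rangle=\langle e_i,e_j\rangle-2a+ma^2+Mb^2=\langle e_i,e_j\rangle .$$

Set

$$N=\sum_{i=1}^{m-1}y_iy_{i+1}^{\mathsf T},\qquad r=\frac1{1+nab},\qquad A=\frac1n\mathbf 1\mathbf 1^{\mathsf T}+rN .$$

The matrix $N$ is nilpotent, and $N\mathbf 1=N^{\mathsf T}\mathbf 1=0$. Hence all row and column sums of $A$ equal $1$, and its spectrum is $1,0,\dots,0$.

**Nonnegativity.** There are three kinds of entries, which we bound using (7).

- If $j,k\in T$, then $N_{jk}\ge-2a+(m-1)a^2=-\frac1n-a^2$.
- If exactly one of $j,k$ lies in $T$, then $N_{jk}\ge-b(1-(m-1)a)=-\frac1n-ab$.
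- If $j,k\in S$, then $N_{jk}=(m-1)b^2\ge0$.

In every case $rN_{jk}\ge-r(\frac1n+ab)=-\frac1n$. So $A$ is doubly stochastic. It is irreducible because $A^m=\frac1n\mathbf 1\mathbf 1^{\mathsf T}$.

**Expansion.** Put $\omega=1/(nab)=n\theta(1+\theta)$. Then $r=\omega/(1+\omega)$ and $m+\omega=n(1+\theta)$. The set $S$ gives

$$\phi(A)\le1-M\Big(\frac1n+r(m-1)b^2\Big)=\frac{m-r(m-1)}n=\frac{m+\omega}{n(1+\omega)}=\frac1{n\theta+\frac1{1+\theta}}<\frac1{\sqrt{nM}+\frac12}.$$

Take $M=\lfloor n/2\rfloor$. For $n\ge2$ we have $\sqrt{nM}\ge\sqrt{n(n-1)/2}\ge n/\sqrt2-\frac12$. Thus $\phi(A)<\sqrt2/n$, while $\Delta(A)=1$. ∎

## 4. Digraphs of degree two: proof of Theorem 3

We first build a Markov chain with $O(m)$ states that contains a deterministic path of length about $m$. A binary adder is wired into the chain so that all high-degree terms of $\det(I-zP)$ cancel. We then convert the chain into a digraph of degree two.

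We use two standard facts.

- For rectangular matrices $X$ and $Y$, $\det(I-zXY)=\det(I-zYX)$.
- *Elimination.* For a set $W$ of states, the Schur complement formula gives
$$\det(I-zP)=\det(I-zP_W)\det(I-F(z)).$$
Here $F_{ij}(z)$, for $i,j\notin W$, is the sum of $(\text{probability})\cdot z^{\text{length}}$ over walks of positive length from $i$ to $j$ whose interior lies in $W$. If $W$ spans no cycle, the first factor is $1$.

A *link of weight* $pz^\ell$ from $i$ to $j$ is a path of $\ell$ transitions through $\ell-1$ new states. Its first transition has probability $p$, and the others have probability $1$. A polynomial weight denotes one link for each monomial.

### 4.1 The chain

Fix $K\ge6$. Put $k=K-2$, $m=2^k$ and $c=z^K/2$. The chain $P$ consists of a reservoir, an adder, a hub state $h$, and links between them.

**Reservoir.** Take the de Bruijn walk $B$ on $\{0,1\}^K$. Split the state $w=0^{K-1}1$ into a state $\sigma$, which keeps the outgoing transitions, and a state $\tau$, which keeps the incoming ones.

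**Adder.** Take states $(i,e)$ for $0\le i\le k$ and $e\in\{0,1\}$. For each $i<k$ and each $e,\alpha,\beta\in\{0,1\}$, add a link

$$(i,e)\longrightarrow\big(i+1,\lfloor(e+\alpha+\beta)/2\rfloor\big)\qquad\text{of weight }\tfrac14z^{1+\alpha2^i}.$$

**Connections.** Add links with the following weights.

| from | to $\sigma$ | to $h$ | to each of $(0,0)$ and $(0,1)$ |
|---|---|---|---|
| $\tau$ | $c$ | $z/2$ | none |
| $h$ | $\frac23z^{m-1}$ | none | $z/6$ |
| $(k,0)$ | $(z+c^2)/2$ | $z(1+c)/4$ | none |
| $(k,1)$ | $(z+c)/2$ | $z/4$ | none |

Each row sums to $1$ at $z=1$, so $P$ is stochastic. It has $O(m)$ states, and its entries are multiples of $1/24$. We call the link from $h$ to $\sigma$ the *long link*.

Define a measure $\mu$ as follows. Each reservoir state has mass $86$, the hub has mass $48$, and each state $(i,e)$ has mass $8$. Each interior state of a link of weight $pz^\ell$ leaving a state $j$ has mass $p\mu_j$. All these masses are integers between $1$ and $86$.

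The measure $\mu$ is invariant:

- The inflow to $\sigma$ is $43+32+5+6=86$.
- The inflow to $h$ is $43+3+2=48$.
- The inflow to $(0,e)$ is $48/6=8$.
- Each $(i+1,e)$ receives four links, each with flow $2$.
- At the other reservoir states, invariance holds because $B$ is doubly stochastic. At interior states of links it holds by definition.

### 4.2 Its spectrum

**Lemma 8.** We have

$$\det(I-zP)=(1-z)\Big(1+\frac1{6m}\sum_{i=K}^{2K-1}z^i\Big).$$

In particular, $1$ is a simple eigenvalue of $P$, and all other eigenvalues have modulus less than $3/4$.

*Proof.* We compute the generating functions of the reservoir and the adder, and then combine them.

*The reservoir.* Since $B^K$ has rank one, $\det(I-zB)=1-z$. No nonempty proper suffix of $w$ is a prefix of $w$. So $B^t(w,w)=0$ for $0<t<K$, while $B^t(w,w)=2^{-K}$ for $t\ge K$. Put $W=\{0,1\}^K\setminus\{w\}$ and $D=\det(I-zB_W)$. Cramer's rule gives

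$$\frac D{1-z}=\sum_{t\ge0}B^t(w,w)z^t=1+\frac{(z/2)^K}{1-z},\qquad\text{so}\qquad D=1-z+\frac c{2m}.$$

The generating function for passage from $\sigma$ to $\tau$ is the first-return generating function of $w$ in $B$. It equals

$$f=1-\frac{1-z}D=\frac c{2mD}.$$

*The adder.* Define

$$U=\frac1m\sum_{t=0}^{m-1}z^t,\qquad T_1=\frac1{m^2}\sum_{t=0}^{m-1}\big(t+\tfrac12\big)z^t,\qquad T_0=U-T_1,\qquad \eta=m(1-z).$$

Comparing coefficients gives

$$\eta U=1-z^m,\qquad \eta T_0=1-\frac{1+z}2\,U.\tag{8}$$

A walk enters the adder at $(0,e_0)$, with $e_0$ uniform in $\{0,1\}$. It then adds two independent uniform $k$-bit numbers $t=\sum\alpha_i2^i$ and $t'=\sum\beta_i2^i$, recording only the carry. This takes $k+t$ steps.

The walk ends at $(k,1)$ exactly when $t+t'+e_0\ge m$. Given $t$, this has probability $(t+\frac12)/m$. Hence the generating function from $h$ through the adder to $(k,e)$ is

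$$\frac13z^{k+1}T_e=\frac{2c}{3z}T_e .$$

*The determinant.* Eliminate every state except $\sigma$, $\tau$ and $h$. All cycles among the eliminated states lie in $W$, so these states contribute the factor $D$. Let $a=F_{hh}$ and $b=F_{\tau h}F_{h\sigma}$. The table gives

$$a=\frac c6(U+cT_0),\qquad b=\frac{z^m}3+\frac c6\big(zU+cT_1+c^2T_0\big).$$

The only other nonzero entries of $F$ are $F_{\sigma\tau}=f$ and $F_{\tau\sigma}=c$. Thus $\det(I-F)=(1-fc)(1-a)-fb$. Multiplying by $mD$ gives

$$m\det(I-zP)=\eta+\frac c2(1-c)-\eta a-\frac c2\big((1-c)a+b\big).\tag{9}$$

By (8) and the identity $U=T_0+T_1$,

$$\eta a=\frac c6(1+c)-\frac{cz^m}6-\frac{c^2}{12}(1+z)U,\qquad (1-c)a+b=\frac{z^m}3+\frac c6(1+z)U .$$

The terms containing $z^m$ or $U$ therefore cancel in (9). What remains is

$$m\det(I-zP)=\eta+\frac c2(1-c)-\frac c6(1+c)=m(1-z)+\frac{z^K(1-z^K)}6 .$$

This is the stated formula. Finally, for $|z|\le4/3$ and $K\ge6$,

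$$\Big|\frac1{6m}\sum_{i=K}^{2K-1}z^i\Big|<\frac{(4/3)^{2K}}{2m}=2\Big(\frac89\Big)^K<1 .$$

So the only zero of $\det(I-zP)$ in this disc is the simple zero at $z=1$. ∎

### 4.3 Conversion to degree two

**Step 1: a regular multidigraph.** Replace each state $i$ by $\mu_i$ copies. Give the transition from any copy of $i$ to any copy of $j$ probability $P_{ij}/\mu_j$. The resulting matrix $A_0$ is doubly stochastic because $\mu$ is invariant. It factors as $XY$ with $YX=P$, where $X$ is the incidence matrix from copies to states. So it has the same nonzero eigenvalues as $P$.

Let $S_0$ be the set of copies of the interior states of the long link. Then $|S_0|=32(m-2)$. This is less than half of all the copies, since the reservoir alone has $86(4m+1)$. The entries of $A_0$ from $S_0$ to its complement sum to $32$.

The entries of $A_0$ are multiples of $1/d_0$, for an integer $d_0\ge4$ independent of $K$. Choose $d=2^r$ with $d_0\le d<2d_0$, and set

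$$A_1=\Big(1-\frac{d_0}d\Big)I+\frac{d_0}dA_0 .$$

The nontrivial eigenvalues of $A_1$ have modulus at most $1-\frac{d_0}{4d}\le\frac78$. The matrix $dA_1$ is the adjacency matrix of a $d$-regular multidigraph on $O(m)$ vertices. At most $32d$ of its arcs leave $S_0$.

**Step 2: degree two.** Replace each vertex by a gadget with $2r$ layers, each a copy of $\{0,1\}^{r-1}$.

- Join each word $x_1\cdots x_{r-1}$ to the two words $x_2\cdots x_{r-1}0$ and $x_2\cdots x_{r-1}1$ in the next layer.
- Subdivide two of the $d$ arcs between layers $r$ and $r+1$, and identify the two new vertices.
- Attach the $d$ incoming arcs of the original vertex to the first layer, two per vertex. Attach its $d$ outgoing arcs to the last layer in the same way.

The result is a loopless multidigraph with all in-degrees and out-degrees equal to $2$. Let $A_2$ be its random walk matrix.

From any vertex of the first layer, the walk reaches a uniform vertex of layer $r$. So it visits the extra vertex with probability $2/d$. From any vertex of layer $r+1$, it leaves the gadget by a uniform outgoing arc. The exit arc is therefore uniform and independent of both the entry vertex and the transit time. The transit time, including the exit arc, has generating function

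$$g(z)=z^{2r}\Big(1-\frac2d+\frac2d\,z\Big).$$

Eliminating all vertices outside the first layers leaves $F=g(z)XY$. Here $X$ is the incidence matrix from first-layer vertices to gadgets, and $YX=A_1$. Hence

$$\det(I-zA_2)=\det\big(I-g(z)A_1\big)=(1-g(z))\prod_{i\ge2}\big(1-\lambda_i(A_1)g(z)\big).$$

In the closed unit disc, $g(z)=1$ forces $z^{2r}=z^{2r+1}=1$, so $z=1$. This zero of $1-g$ is simple because $g'(1)>0$. We can therefore choose $\rho>1$, depending only on $d$, such that $1-g$ has no other zero in $|z|\le\rho$ and $g(\rho)<8/7$.

The remaining factors have no zeros in this disc, since there $|\lambda_i(A_1)g(z)|\le\frac78g(\rho)<1$. So $1$ is a simple eigenvalue of $A_2$, and all other eigenvalues have modulus less than $1/\rho$.

**Step 3: removing parallel arcs.** Pass to the line digraph. Its vertices are the arcs of the previous multidigraph, with $e\to e'$ when the head of $e$ is the tail of $e'$. It has no loops or parallel arcs, and all its in-degrees and out-degrees equal $2$.

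The two adjacency matrices are the products of the head and tail incidence matrices, taken in the two possible orders. So the nonzero eigenvalues are unchanged. The new random walk matrix is doubly stochastic and has $1$ as a simple eigenvalue, so it is irreducible.

The line digraph has $n=\Theta(m)$ vertices. Let $S$ consist of the arcs whose tails lie in the gadgets of $S_0$. It occupies the same fraction of the vertices as $S_0$ did, so $32(m-2)\le|S|\le n/2$. At most $64d$ arcs of the line digraph leave $S$. Hence

$$\phi\le\frac{32d}{32(m-2)}=O(1/n).$$

Taking $\varepsilon=1-1/\rho$ and letting $K\to\infty$ proves Theorem 3. ∎
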